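# Retractions and the metric characterization of buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charney and Lytchak characterized spherical and Euclidean buildings among polyhedral complexes by a curvature bound and conditions on links. We give a short proof which treats the two geometries together. The retractions of the building are constructed first, from the distance function alone, and the apartments are then obtained by adding one cell at a time.

**AMS Classification:** 20E42; 20F65

**Keywords:** buildings, CAT(0) spaces, CAT(1) spaces, retractions

## 0 Introduction

With its natural metric, a spherical building is CAT(1) and a Euclidean building is CAT(0). In both cases the links of positive dimension are connected and have diameter $\pi$. Charney and Lytchak [8] discovered that these properties essentially characterize buildings. The purpose of this paper is to give a simpler proof of their theorem.

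**Theorem A** *Let $X$ be a connected piecewise spherical (respectively Euclidean) complex of dimension $n\ge 2$. Assume that*

1. *$X$ is CAT(1) (respectively CAT(0)),*
2. *each $(n-1)$-cell is a face of two or more $n$-cells,*
3. *each link of positive dimension is connected,*
4. *each one-dimensional link has diameter $\pi$.*

*Then $X$ is isometric to a spherical building (respectively a metric Euclidean building).*

Their second characterization follows quickly. A complex has the *discrete extension property* if, at the endpoint of any geodesic, the directions which continue it locally form a nonempty discrete set.

**Theorem B** *In Theorem A, conditions (2)–(4) may be replaced by the discrete extension property.*

The proof in [8] starts from a separate classification in dimension one and shows inductively that links are buildings. Spherical apartments are swept out by geodesics between antipodes, while Euclidean apartments are grown from flat strips. The Euclidean axioms are then deduced from a product decomposition, found by means of the Tits boundary. Related results in dimension two are due to Ballmann and Brin [3]. Later, Lytchak [11] characterized spherical buildings by their sets of antipodes. Balser and Lytchak [4] combined this with a local-to-global theorem for "building-like" spaces.

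Our induction carries just one statement: *an $n$-cell $\sigma$ together with any point $z$ embeds isometrically in the model space.* The position of $z$ in this embedding defines a map $\rho_\sigma$ from $X$ to the model space, which turns out to be the usual retraction centered at $\sigma$. These maps tell us which cell to choose when extending a flat set across an $(n-1)$-cell. A single maximality argument then produces all the apartments in both geometries. The reflection group comes from gluing three half-apartments along a wall. We need no classification in dimension one, no flat strips, no boundary at infinity and no splitting theorem. The proof quotes only elementary comparison geometry and the basic theorem on reflection groups.

Several of the ideas have predecessors. The inductive statement is a form of the building-like condition of [4], and Lemma 3.3 is a variant of the gluing of triangles in the proof of [4, Theorem 1.4]. The proof of Theorem 4.2 is a metric version of Tits's method for extending partial isometries to apartments ([13], [1, Theorem 5.73]). For spaces already known to be Euclidean buildings, its conclusion is contained in [1, Theorem 11.53]; compare also [4, Proposition 1.3]. Triples of half-apartments are familiar from the reduction of a building to a thick one ([12], [9, Section 3.7]). The division of the hyperplanes into two families in Lemma 5.2 comes from the proof of [8, Theorem 5.1].

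Sections 1 and 2 fix definitions. Sections 3, 4 and 5 construct the retractions, the apartments and the walls, and Section 6 deduces the two theorems. We do not treat the variants in [8] for spaces without a cell structure, or with simple connectivity in place of the curvature bound.

## 1 Buildings

Throughout, $M^k$ is $\mathbb S^k$ in the spherical case and $\mathbb R^k$ in the Euclidean case. Its metric is $d_M$, its diameter is $D\in\{\pi,\infty\}$, and $M=M^n$. A hyperplane of $\mathbb S^n$ means a great $(n-1)$-sphere. The reflection in a hyperplane $H$ is denoted by $s_H$. We use the definitions of [8].

**Definition 1.1** A *spherical building* is a simplicial complex with a family of subcomplexes, called apartments, such that

1. each apartment is a finite Coxeter complex,
2. any two simplices lie in one apartment,
3. two apartments with a common top-dimensional simplex are isomorphic by a map fixing their intersection pointwise.

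It is *thick* if each simplex of codimension one lies in at least three top-dimensional simplices. Its natural metric makes each apartment a unit sphere. Suspensions of spherical buildings are again spherical buildings.

**Definition 1.2** Let $W$ be a group of isometries of $\mathbb R^n$ which is generated by reflections and has finite linear part. An $n$-dimensional piecewise Euclidean CAT(0) complex $X$ is a *metric Euclidean building* if, for some such $W$, there is a family $\mathcal A$ of isometric embeddings $\mathbb R^n\to X$ such that

1. each geodesic segment, ray or line lies in the image of a member of $\mathcal A$,
2. $\phi w\in\mathcal A$ whenever $\phi\in\mathcal A$ and $w\in W$,
3. for $\phi,\psi\in\mathcal A$, the map $\psi^{-1}\phi$ agrees on its domain with an element of $W$.

The following is standard; see [5, Chapter V, §3] or [7, Chapters I and VI.1].

**Theorem 1.3** *Let $\mathcal H$ be a locally finite family of hyperplanes in $M$, invariant under $s_H$ for all $H\in\mathcal H$. Let $C$ be the closure of a component of the complement. Then the group $W$ generated by the $s_H$ is generated by the reflections in the facets of $C$, and $\mathcal H$ consists of the $W$-translates of the hyperplanes spanned by these facets.*

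*If $M=\mathbb R^n$, the linear part of $W$ is finite. If $M=\mathbb S^n$, then $W$ is finite, and $\mathcal H$ tiles $M$ as the join of the (possibly empty) great sphere $\bigcap\mathcal H$ with the Coxeter complex of $W$.*

## 2 Metrics

The cells of our complexes are compact convex polyhedra in the spaces $M^k$. Spherical cells lie in open hemispheres, as can always be arranged by subdivision. Complexes and their links carry their path metrics. A *panel* of an $n$-dimensional complex is an $(n-1)$-cell. A *gallery* is a sequence of $n$-cells in which consecutive members share a panel.

As in [8], $X$ is complete and geodesic, and its points have conelike neighborhoods. This means that a small ball about a point $x$ meets only cells containing $x$, and is naturally isometric to a ball about the apex of the spherical or Euclidean cone on $\operatorname{lk}(x)$. Links inherit conelike neighborhoods. If $x$ is interior to a $k$-cell $e$, then $\operatorname{lk}(x)=\mathbb S^{k-1}*\operatorname{lk}(e)$. We assume neither local finiteness nor a finite number of shapes.

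It follows that each geodesic begins with a segment in a cell, and that each subcomplex is closed. Also, a locally compact subcomplex is locally finite, because its links are compact and hence finite by induction on the dimension.

We need two standard facts about a CAT(1) spherical or CAT(0) Euclidean complex. For the first see [6, II.1.4 and II.3.14]. For the second see [2, Proposition I.3.13] and [6, II.1.7, II.2.9 and II.2.10].

**Theorem 2.1** *Links of cells are CAT(1). Points at distance less than $D$ are joined by a unique geodesic. Local geodesics of length at most $D$ are geodesics; in particular, cells are isometrically embedded.*

**Theorem 2.2** *In a geodesic triangle $zxy$ of perimeter less than $2D$, the angle at $x$ is at most the corresponding angle of the comparison triangle in $M^2$. The following are equivalent.*

1. *The two angles are equal.*
2. *The set $\{z\}\cup[x,y]$ embeds isometrically in $M^2$.*
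3. *The triangle is* flat*: it bounds an isometric copy of the solid comparison triangle.*

**Lemma 2.3** *Let $X$ be a connected complex of dimension $n\geq1$ whose links of positive dimension are connected. Then each cell lies in an $n$-cell, and any two $n$-cells are joined by a gallery.*

**Proof** This is clear for $n=1$. Let $n\geq2$, and let $v$ be a vertex of an $n$-cell. By induction applied to $\operatorname{lk}(v)$, each cell containing $v$ lies in an $n$-cell, and the $n$-cells containing $v$ are joined by galleries. In particular each neighbor of $v$ is again a vertex of an $n$-cell. The lemma follows because the 1-skeleton is connected. ∎

## 3 Retractions

Here is the statement that we prove by induction on the dimension. Neither condition (2) nor completeness is used in its proof.

**Theorem 3.1** *Let $X$ be a connected complex of dimension $n\geq2$ satisfying conditions (1), (3) and (4) of Theorem A. For each $n$-cell $\sigma$ and each $z\in X$, the set $\sigma\cup\{z\}$ embeds isometrically in $M$.*

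Condition (4) enters only through the next lemma.

**Lemma 3.2** *In a CAT(1) graph of diameter $\pi$, the union of an edge and a point embeds isometrically in $\mathbb S^1$.*

**Proof** Let $[a,b]$ be an edge of length $\ell$, and let $z$ be a point outside it. Along the edge, the distance from $z$ is
$$\min\{d(z,a)+t,\ d(z,b)+\ell-t\}.$$
If this function is monotone, it has constant slope $\pm1$ and values in $[0,\pi]$, so it is the distance from a point of $\mathbb S^1$. Otherwise it has a peak at an interior point $m$. If $d(z,m)<\pi$, there would be two geodesics from $z$ to $m$. So $d(z,m)=\pi$, and we can send $z$ to the antipode of $m$. ∎

Call a geodesic $[z,x]$ of length less than $D$ *good* if, for each geodesic $\eta$ issuing from $x$, the triangle $zx\eta(t)$ is flat for all small $t$.

**Lemma 3.3** *If each point of $X$ has a neighborhood in which all geodesics are good, then all geodesics of length less than $D$ are good.*

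**Proof** By compactness, all sufficiently short subsegments of a given geodesic are good. So it suffices to prove the following. If $z,z',x',x$ are distinct points, in this order, on a geodesic of length less than $D$, and if $[z,x']$ and $[z',x]$ are good, then $[z,x]$ is good.

Let $\eta$ leave $x$ at angle $\alpha$ to $[x,z]$. Draw two segments in $M^2$, corresponding to $[x,z]$ and an initial part of $\eta$, which meet at angle $\alpha$. Denote corresponding points by bars. By Theorem 2.2 we need only show that
$$d(z,y)\le d_M(\bar z,\bar y)\qquad\text{for } y=\eta(t) \text{ and small } t.$$
Fix $y_0$ on $\eta$ so that $z'xy_0$ is flat. Its comparison triangle is $\bar z'\bar x\bar y_0$. If $\alpha$ is $0$ or $\pi$, the inequality follows from $d(z,y)\le d(z,z')+d(z',y)$.

Otherwise $[\bar z,\bar y]$ crosses $[\bar x',\bar y_0]$ at a point $\bar m$, which tends to $\bar x'$ as $t\to0$. Let $m$ be the corresponding point of $[x',y_0]$. Flatness of $z'xy_0$ gives
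$$d(m,y)=d_M(\bar m,\bar y),\qquad \angle_{x'}(z,m)=\angle_{x'}(z',m)=\angle_{\bar x'}(\bar z,\bar m).$$
Since $[z,x']$ is good, the second equation gives $d(z,m)=d_M(\bar z,\bar m)$ for small $t$. Hence $d(z,y)\le d(z,m)+d(m,y)=d_M(\bar z,\bar y)$. ∎

**Proof of Theorem 3.1** Let $B$ be a conelike ball about an interior point of a cell $e$, and let $L=\operatorname{lk}(e)$. If $L$ is nonempty, then any top-dimensional cell of $L$ together with any point of $L$ embeds isometrically in $\mathbb S^{\dim L}$. This is trivial in dimension zero, where distinct points are taken to be at distance $\pi$. It is Lemma 3.2 in dimension one, and the inductive hypothesis in higher dimensions.

Joining with a sphere and taking the cone, we see that $(\sigma\cap B)\cup\{z\}$ embeds isometrically in $M$ for each $n$-cell $\sigma$ and each $z\in B$. This is also true if $L$ is empty. By Lemma 2.3 every geodesic begins in an $n$-cell, so Theorem 2.2 shows that geodesics in $B$ are good. By Lemma 3.3, all geodesics of length less than $D$ are good.

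Now regard an $n$-cell $\sigma$ as a subset of $M$, and let $z\notin\sigma$. Suppose that $d(z,q)<D$ for some interior point $q$ of $\sigma$. Let $c\in M$ be the point at distance $d(z,q)$ from $q$ in the initial direction of $[q,z]$. Since $[z,q]$ is good, the functions $d(z,\cdot)$ and $d_M(c,\cdot)$ agree near $q$ on each line through $q$.

The same reasoning applies at every interior point of $\sigma$ where $d(z,\cdot)<D$. So along any unit speed segment consisting of such points,
$$f=d(z,\cdot)^2 \text{ satisfies } f''=2,\qquad\text{respectively}\qquad f=\cos d(z,\cdot)\text{ satisfies } f''=-f,$$
in the Euclidean and the spherical case. The corresponding function of $d_M(c,\cdot)$ satisfies the same equation. Thus $d(z,\cdot)$ and $d_M(c,\cdot)$ agree along each segment $[q,y]\subset\sigma$ until they reach the value $D$. This happens only in the spherical case, and only if $[q,y]$ contains $-c$. Since $n\ge2$, the remaining points $y$ are dense in $\sigma$. Hence $d(z,\cdot)=d_M(c,\cdot)$ on all of $\sigma$.

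This proves the theorem whenever $\sigma$ meets the open ball of radius $D$ about $z$, and so finishes the Euclidean case. In the spherical case it shows that an $n$-cell which meets this ball has at most one point outside it. So all of its panels meet the ball, and so do all adjacent $n$-cells. By Lemma 2.3, every $n$-cell meets the ball. ∎

From now until the end of Section 5, $X$ satisfies all the hypotheses of Theorem A. To *place* an $n$-cell $\sigma$ is to identify it isometrically with a subset of $M$. Isometries between subsets of $M$ extend to $M$, and a point of $M$ is determined by its distances to the points of $\sigma$. So for a placed cell $\sigma$, Theorem 3.1 gives a unique map $\rho_\sigma\colon X\to M$ with
$$d_M(\rho_\sigma(z),q)=d(z,q)\qquad\text{for all } z\in X,\ q\in\sigma.$$

**Lemma 3.4** *The map $\rho_\sigma$ does not increase distances. If a set $S\supset\sigma$ embeds isometrically in $M$, then $\rho_\sigma|_S$ is an isometric embedding.*

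**Proof** For the second statement, move the embedding so that it is the identity on $\sigma$. It then equals $\rho_\sigma|_S$ by uniqueness.

For the first, fix an interior point $q$ of $\sigma$. If $0<d(q,z)<D$, then $[q,z]$ begins with a segment of $\sigma$ along which $d(z,\cdot)$ decreases at unit speed. This segment therefore points to $\rho_\sigma(z)$. So $\rho_\sigma$ preserves distances from $q$ and angles at $q$. If the triangle $qzz'$ has perimeter less than $2D$, Theorem 2.2 gives $d_M(\rho_\sigma(z),\rho_\sigma(z'))\le d(z,z')$. Otherwise we are in the spherical case, and $d(z,z')\ge2\pi-d(q,z)-d(q,z')$. The right side is the length of a path from $\rho_\sigma(z)$ to $\rho_\sigma(z')$ through $-q$. ∎

## 4 Apartments

Fix a panel $P$. Place the $n$-cells containing $P$ so that the placements agree on $P$, and let $H\subset M$ be the hyperplane spanned by $P$. Say that such a cell $\sigma$ *faces* $z$ if $\rho_\sigma(z)$ lies strictly on the same side of $H$ as $\sigma$. This does not depend on the placements.

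**Lemma 4.1** *For each $z\in X$, the points $\rho_\sigma(z)$ with $\sigma\supset P$ coincide up to reflection in $H$. If they are not on $H$, then exactly one $n$-cell containing $P$ faces $z$.*

**Proof** A point of $M$ is determined up to $s_H$ by its distances to the points of $P$. This proves the first statement.

Suppose that the points are not on $H$, and let $x$ be interior to $P$. Then $0<d(x,z)<D$, so $[x,z]$ is unique. It begins with a segment in some $n$-cell $\sigma\supset P$. As $d(z,\cdot)$ decreases at unit speed along this segment, the segment points to $\rho_\sigma(z)$. So $\sigma$ faces $z$.

Conversely, suppose that $\tau$ faces $z$. The segment from $x$ toward $\rho_\tau(z)$ enters the interior of $\tau$, and $d(z,\cdot)$ decreases along it at unit speed. It is therefore the beginning of $[x,z]$, and $\tau=\sigma$. ∎

An *apartment* of $X$ is a union of $n$-cells which, with the metric restricted from $X$, is isometric to $M$. Apartments are locally compact, so they are locally finite complexes.

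**Theorem 4.2** *If $S\subset X$ contains an $n$-cell and embeds isometrically in $M$, then $S$ lies in an apartment.*

**Proof** Let $\sigma_0\subset S$ be an $n$-cell. By Lemma 3.4 and Zorn's lemma, we may assume that $S$ is maximal among the sets on which $\rho_{\sigma_0}$ is isometric. Identify $S$ with its image in $M$. This places each $n$-cell $\sigma\subset S$, and $\rho_\sigma$ is then the identity on $S$.

Let $P$ be a panel of such a cell $\sigma$, spanning the hyperplane $H$. We claim that $S$ contains an $n$-cell $\tau\supset P$ on the far side of $H$. Place all the $n$-cells containing $P$, other than $\sigma$, on the far side. If some $z_0\in S$ lies strictly on the far side, let $\tau$ be the cell which faces $z_0$. Then $\tau\neq\sigma$ and $\rho_\tau(z_0)=z_0$. If there is no such point, let $\tau\ne\sigma$ be any $n$-cell containing $P$. One exists by condition (2).

For $z\in S$, Lemma 4.1 says that $\rho_\tau(z)$ is $z$ or $s_H(z)$. We check that it is always $z$. This is clear if $z\in H$. If $z$ lies strictly on the side of $\sigma$, then $\sigma$ faces $z$, so $\tau$ does not, and $\rho_\tau(z)=z$. If $z$ lies strictly on the far side, then
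$$d_M(z_0,s_H(z))>d_M(z_0,z)=d(z_0,z),$$
so $\rho_\tau(z)=s_H(z)$ would contradict Lemma 3.4.

Thus $\rho_\tau$ is the identity on $S$. It also preserves distances to points of $\tau$, so it embeds $S\cup\tau$ isometrically. By Lemma 3.4 and maximality, $\tau\subset S$. This proves the claim.

Let $U$ be the union of the $n$-cells in $S$. It is closed in $X$, hence complete, hence closed in $M$. Its cells have disjoint interiors in $M$, so there are only countably many. By the claim, the boundary of $U$ in $M$ lies in the union of their $(n-2)$-faces. Fix an interior point $q$ of $\sigma_0$. For $y$ outside a countable union of hyperplanes through $q$, the segment $[q,y]$ misses all these faces, so $y\in U$. Hence $U$ is dense in $M$. Therefore $U=M$, and $S=U$ is an apartment. ∎

**Corollary 4.3** *Any two cells lie in an apartment, and so does each geodesic segment, ray or line. The map $\rho_\sigma$ is isometric on each apartment containing $\sigma$, and hence on each cell.*

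**Proof** Let $\sigma$ be an $n$-cell containing the first cell, and let $z$ be interior to the second. By Theorems 3.1 and 4.2, some apartment contains $\sigma\cup\{z\}$. Being a subcomplex, it contains both cells.

A nonconstant geodesic $\gamma$ has a nondegenerate subsegment $[a,b]$ in some $n$-cell $\sigma$. For $z\in\gamma$, the distances from $z$ to $a$ and $b$ force $\rho_\sigma(z)$ to lie at the corresponding position on the line through $a$ and $b$. So $\rho_\sigma$ is isometric on $\gamma$, and hence on $\gamma\cup\sigma$. Now apply Theorem 4.2.

The last statement follows from Lemma 3.4. ∎

## 5 Walls

A panel is *thick* if it lies in at least three $n$-cells, and *thin* otherwise. A *wall* of an apartment $A$ is a hyperplane of $A$ spanned by a thick panel in $A$. The walls of $A$ form a locally finite family.

**Lemma 5.1** *Let $H$ be a wall of an apartment $A$.*

1. *$H$ is the common boundary of three half-spaces, any two of which form an apartment. In particular, $H$ is a union of thick panels.*
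2. *If $K$ is a wall of $A$ with points strictly on both sides of $H$, then $s_H(K)$ is a wall of $A$.*

**Proof** (1) Identify $A$ with $M$, and let $A_1,A_2$ be the closed half-spaces bounded by $H$. Choose a thick panel $P\subset H$ and three $n$-cells $\sigma_1,\sigma_2,\sigma_3$ containing it, with $\sigma_1\subset A_1$ and $\sigma_2\subset A_2$.

Since $\sigma_1$ faces every point of $A_1\setminus H$, the cell $\sigma_3$ faces none of them. So if $\sigma_3$ is placed on the side of $A_2$, then $\rho_{\sigma_3}$ is the identity on $A_1$. Thus $A_1\cup\sigma_3$ embeds isometrically in $M$. By Theorem 4.2 it lies in an apartment $A_1\cup A_3$, where $A_3\supset\sigma_3$ is a half-space bounded by $H$.

For $i=1,2,3$, the cell $\sigma_i$ faces every point of $A_i\setminus H$. By Lemma 4.1, these three sets are disjoint. Hence $A_1=A\cap(A_1\cup A_3)$ is a subcomplex. It follows that each $A_i$ is a union of $n$-cells and that $H$ is a union of panels. Each of these panels bounds an $n$-cell in each $A_i$, so it is thick.

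By Lemma 4.1, $\rho_{\sigma_2}$ maps $A_2$ and $A_3$ isometrically onto opposite half-spaces of $M$. The resulting bijection $A_2\cup A_3\to M$ does not increase distances. Neither does its inverse, as one sees by cutting a segment of $M$ at $H$. So $A_2\cup A_3$ is also an apartment.

(2) Identify $A_1\cup A_3$ with $M$, keeping $A_1$ in its original position. By (1), $K\cap A_1$ contains a thick panel. So $K$ is a wall in this picture too, and its half in $A_3$ contains a thick panel.

Now keep $A_3$ in place and replace $A_1$ by $A_2$. We see in the same way that $K$ is a wall of $A_2\cup A_3$, and that its half in $A_2$ contains a thick panel. In this last picture $A_2$ occupies the mirror image of its position in $A$. So in $A$ that panel spans $s_H(K)$. ∎

A *chamber* of $X$ is the union of all $n$-cells which can be reached from a given one by galleries crossing only thin panels. Each panel of an apartment lies in two $n$-cells of that apartment. So an apartment which contains an $n$-cell contains its whole chamber. By Lemma 5.1(1), the chambers in $A$ are exactly the closures of the components of the complement of the walls.

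In the spherical case, Lemma 5.1(2) says that the family of walls is invariant under its reflections. In the Euclidean case it says nothing about parallel walls. Indeed invariance can fail, as in a product of trees with unequal edge lengths. The next lemma is all that we need.

**Lemma 5.2** *Let $\mathcal H$ be a locally finite family of hyperplanes in $\mathbb R^n$ such that $s_H(K)\in\mathcal H$ whenever $H,K\in\mathcal H$ are not parallel. Let $C$ be the closure of a component of the complement. Then the linear parts of the reflections in the facets of $C$ generate a finite group, and this group contains the linear part of $s_H$ for every $H\in\mathcal H$.*

**Proof** Let $\mathcal H_1$ consist of those members to which every member is parallel or orthogonal, and put $\mathcal H_0=\mathcal H\setminus\mathcal H_1$. There is an orthogonal splitting $\mathbb R^n=V_0\times V_1\times\dots\times V_r$, where $V_1,\dots,V_r$ are the lines normal to the members of $\mathcal H_1$. The normals of $\mathcal H_0$ lie in $V_0$.

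We claim that $s_H(K)\in\mathcal H_0$ for all $H,K\in\mathcal H_0$. Its normal lies in $V_0$, so it suffices to show that it belongs to $\mathcal H$. We may assume that $K$ is parallel to $H$. Choose $J\in\mathcal H$ neither parallel nor orthogonal to $H$. Then $K'=s_J(K)$ belongs to $\mathcal H$ and is parallel to neither $H$ nor $J$. So $s_H(J)$ and $s_H(K')$ are nonparallel members of $\mathcal H$. Reflecting the second in the first gives $s_Hs_J(K')=s_H(K)$, which proves the claim.

Thus Theorem 1.3 applies to $\mathcal H_0$. Moreover $C=C_0\times I_1\times\dots\times I_r$, where $C_0$ is a region of $V_0$ cut out by $\mathcal H_0$, and each $I_i$ is an interval in $V_i$ with at least one endpoint. The group in the lemma is therefore the product of $(\mathbb Z/2)^r$ with the linear part of the reflection group of $\mathcal H_0$. Both assertions follow. ∎

## 6 Main theorems

Theorem A is the combination of the next two statements.

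**Theorem 6.1** *A piecewise spherical complex $X$ satisfying the hypotheses of Theorem A is isometric to a spherical building. More precisely, it is the join of a round sphere and a thick spherical building, either of which may be empty. If all panels are thick, then $X$ is a building with its given cells.*

**Proof** By Lemma 5.1 and Theorem 1.3, the chambers in an apartment $A$ tile it as the join of a great sphere $E$ with a Coxeter complex $\Sigma_A$. This tiling is determined by any one of its chambers. The sphere $E$ is the union of the antipodal pairs in any one chamber. By Corollary 4.3 any two chambers lie in an apartment, so $E$ is the same for all chambers and all apartments. Each chamber is the join of $E$ with a simplex, namely the set of its points orthogonal to $E$.

Let $Y$ be the union of these simplices. Any two of them lie in some $\Sigma_A$. Hence they form a simplicial complex satisfying conditions (1) and (2) of Definition 1.1, and $X=E*Y$ as a metric space.

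Suppose that $A$ and $A'$ share a chamber, and let $\sigma$ be an $n$-cell in it. Then $\rho_\sigma$ maps both apartments isometrically onto $\mathbb S^n$. The resulting isometry $A\to A'$ fixes $A\cap A'$ pointwise. In particular it fixes the common chamber, so it carries $\Sigma_A$ isomorphically to $\Sigma_{A'}$. This is condition (3).

So $Y$ is a building with its natural metric, and it is thick by Lemma 5.1(1). Therefore $X$ is a building as well, being an iterated suspension of $Y$. If all panels are thick, the chambers are the $n$-cells. These contain no antipodal pairs, so $E$ is empty and $X=Y$. ∎

**Theorem 6.2** *A piecewise Euclidean complex $X$ satisfying the hypotheses of Theorem A is a metric Euclidean building.*

**Proof** Fix a placed $n$-cell $\sigma$, let $C$ be its chamber, and put $\rho=\rho_\sigma$. Let $W$ be generated by the reflections in the hyperplanes spanned by the sets $\rho(P)$, where $P$ runs over all thick panels of $X$. Each $P$ lies in an apartment containing $C$, and $\rho$ maps this apartment isometrically onto $\mathbb R^n$. By Lemmas 5.1 and 5.2, the linear parts of all the generators lie in one finite group, determined by $\rho(C)$. So $W$ has finite linear part.

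Let $\mathcal A$ consist of the isometries $\phi$ from $\mathbb R^n$ onto apartments with the following property: on the preimage of each $n$-cell of the apartment, $\rho\phi$ agrees with some element of $W$. Condition (2) of Definition 1.2 is clear.

For condition (1), by Corollary 4.3 it suffices to show that each apartment $A$ is the image of some $\phi\in\mathcal A$. Take any isometry $\phi\colon\mathbb R^n\to A$. For each $n$-cell $\tau\subset A$, the map $\rho\phi$ agrees on $\phi^{-1}(\tau)$ with an isometry $g_\tau$ of $\mathbb R^n$. We can choose $\phi$ so that one $g_\tau$ is the identity.

If $\tau$ and $\tau'$ share a panel $P$, then $g_{\tau'}$ is $g_\tau$ or $sg_\tau$, where $s$ is the reflection fixing $\rho(P)$. If $P$ is thick, then $s\in W$. If $P$ is thin, an apartment containing $\sigma$ and $\tau$ also contains $\tau'$. Then $\rho$ is isometric on $\tau\cup\tau'$, so $g_{\tau'}=g_\tau$. Following galleries in $A$, we find that every $g_\tau$ lies in $W$.

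For condition (3), let $\phi,\psi\in\mathcal A$ have images $A,A'$ which intersect. Then $A\cap A'$ is a convex, locally finite subcomplex. Let $e$ be a cell of largest dimension in it. There are $w,w'\in W$ with $\rho\phi=w$ on $\phi^{-1}(e)$ and $\rho\psi=w'$ on $\psi^{-1}(e)$. Thus $\psi^{-1}\phi=w'^{-1}w$ on $\phi^{-1}(e)$. Both maps are isometric, hence affine, on the convex set $\phi^{-1}(A\cap A')$. This set lies in the affine span of $\phi^{-1}(e)$, so they agree on all of it. ∎

**Remark** The product description in [8, Theorems 5.1 and 7.3] is not needed above. It can be recovered afterwards from the general structure theory of Kleiner and Leeb ([9, Section 4.9]; see also [10, Section 2]). They show that a Euclidean building is the product of a Euclidean space and irreducible factors. Each factor is a tree, a cone on a thick spherical building, a thick simplicial Euclidean building, or a space with dense branch set. The last kind cannot occur in a complex. If all panels are thick, the chambers are the $n$-cells and so are bounded, which also excludes flat and conical factors.

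**Proof of Theorem B** We verify conditions (2)–(4) of Theorem A. Let $L=\operatorname{lk}(e)$ be a nonempty link, let $v\in L$, and let $x$ be interior to $e$. In the join $\operatorname{lk}(x)=\mathbb S^{\dim e-1}*L$, the directions at distance at least $\pi$ from $v$ are exactly the points of $L$ at distance at least $\pi$ from $v$. By hypothesis, these form a nonempty discrete set.

Suppose that $\dim L\ge1$, so that $L$ contains an edge. If $L$ were disconnected, the whole edge would be at distance at least $\pi$ from any point of another component. This contradicts discreteness and proves (3).

Next, such a link has diameter at least $\pi$. If $d(v,w)>\pi$, then a whole neighborhood of $w$ is at distance more than $\pi$ from $v$, which again contradicts discreteness. This proves (4).

Finally, by Lemma 2.3 the link of a panel is nonempty. It therefore contains a second point, which proves (2). ∎
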